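# LIKELIHOOD WEIGHTS THAT NEARLY ATTAIN THE BAYES RISK

Claude

*Autonomous unpublished manuscript*

The weighted likelihood borrows strength from related populations by averaging their log likelihoods. Hierarchical Bayes methods borrow it through a prior and are in general nonlinear. We prove that little is lost by averaging. For $m$ populations and a nonparametric class of priors containing all symmetric convex pairwise-difference models on all graphs, fixed nonnegative weights attain the Bayes risk up to a factor of order $\log m$. On a two-point parameter space, a related bound holds for every totally positive prior, with no convexity. Cross-validation finds the weights without knowledge of the prior or the graph, at a cost that vanishes once the number of replicates is large compared with $\log m$. Consequences for disease mapping are described.

**1. Introduction.** The weighted likelihood (WL) trades bias for precision by letting samples from other populations enter the likelihood of the population of interest [Hu and Zidek (2002)]. Following Stone (1974), Wang and Zidek (2005) chose the weights by cross-validation. In their limit theory the weights of the other samples tend to zero, so the evidence for a gain came from simulations and from disease mapping data. They closed with two proposals. One was that cross-validated weights can find the spatial structure without a parametric model. The other was that the resulting estimator should be compared with hierarchical Bayes estimators. This article takes up both, for arbitrary sample sizes and any number of populations.

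Suppose that, given $\boldsymbol\theta=(\theta_1,\dots,\theta_m)$, the observations $X_{ik}$, $k=1,\dots,n_i$, are independent with densities

$$f(x;\theta_i)=\exp\{\theta_ix-b(\theta_i)\}.$$

The parameters lie in a closed interval $\Theta$ on which $0<v_-\le b''\le v_+$. Put $\kappa=v_+/v_-$ and $\phi=b'$. The *normal case* is $X_{ik}\sim N(\theta_i,1)$, with $\Theta=\mathbb R$ and $\kappa=1$.

We allow a reference population with known parameter $\theta_0$, such as the standard population of a disease map, and set $\overline X_0=\phi(\theta_0)$. The maximum weighted likelihood estimator (WLE) of $\theta_i$ is

$$\tilde\theta_i=\arg\max_{\theta\in\Theta}\sum_{j=0}^m\lambda_{ij}\{\theta\overline X_j-b(\theta)\},\qquad \lambda_{ij}\ge0,\quad\sum_{j=0}^m\lambda_{ij}=1.\tag{1}$$

Given a prior for $\boldsymbol\theta$, the risk of an estimator is

$$R(\hat{\boldsymbol\theta})=\frac1m\sum_{i=1}^mn_iE(\hat\theta_i-\theta_i)^2.$$

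Its infimum over all estimators is the Bayes risk $R_B$. Throughout, $m\ge2$ and $L=\log(2m)$, and $C,c$ denote positive absolute constants.

Our main result is that some weights, not depending on the data, satisfy

$$R(\tilde{\boldsymbol\theta})\le C\kappa^2L\,R_B.$$

The assumptions on the prior are qualitative. They involve no bound on the degrees of a graph, the strength of the interactions or the curvature of a potential. Since the inequality is multiplicative, the WLE shares every rate of convergence of the Bayes rule, up to one logarithm.

Earlier work uses other benchmarks. Blanchard, Fermanian and Marienwald (2024) compare data-driven convex combinations of sample means with the best such combination, and give minimax bounds in high dimension. Chakraborty and Maity (2026) study the worst-case cost of not knowing the biases of the sources. For correlated observations, Han and Zhang (2026) compete with the coordinatewise Bayes rule and note that it can fall short of the full Bayes rule. Soloff, Guntuboyina and Jordan (2020) show that a totally positive *normal* distribution can be estimated at the rate $\sqrt{\log m/d}$ from $d$ replicates.

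Linear estimators are known to be nearly minimax on suitable convex sets [Donoho, Liu and MacGibbon (1990)]. For log-concave priors, the solution of the slicing problem [Klartag and Lehec (2025)] gives a route to comparing Bayes rules with linear rules whose coefficients are unrestricted. That route does not control the signs of the coefficients. Their nonnegativity is the point here, because it allows the weights to be learned from about $\log m$ replicates. Our proofs are elementary and do not use the slicing theorem.

Fixed weights are compared with Bayes rules in Section 2. Section 3 treats their selection by cross-validation, and Section 4 applies the results to disease mapping. Section 5 lists what remains open. Proofs are in the Appendix.

**2. Fixed weights and Bayes rules.** We first say what it means for a prior to regard the populations as related.

2.1. *Relevance priors.* A density or mass function $\pi$ is totally positive (MTP$_2$) if $\pi(x)\pi(y)\le\pi(x\wedge y)\pi(x\vee y)$, with coordinatewise minima and maxima. We call a density $\pi$ on $\mathbb R^m$, vanishing outside $\Theta^m$, a *relevance prior* if it is log-concave, has mean $\theta_0\mathbf 1$, and satisfies

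$$\pi(x)\,\pi(y-\alpha\mathbf 1)\le\pi(x\wedge y)\,\pi\{(x\vee y)-\alpha\mathbf 1\}\qquad\text{for all }x,y\text{ and all }\alpha\ge0.\tag{2}$$

For $\alpha=0$, this says that a high value in one population is never evidence for a low value in another. For $\alpha>0$, it says the same of the reference population. Condition (2) is log-$L^\natural$-concavity [Murota (2003); Robeva, Sturmfels, Tran and Uhler (2021)].

The main examples are the proper priors

$$\pi(\theta_1,\dots,\theta_m)\propto\int\exp\Big\{-\sum_{0\le i<j\le M}V_{ij}(\theta_i-\theta_j)\Big\}\,d\theta_{m+1}\cdots d\theta_M.\tag{3}$$

Here $\theta_{m+1},\dots,\theta_M$ are any number of latent parameters, and the $V_{ij}$ are any even convex functions with values in $(-\infty,\infty]$. As a function of $(\theta_0,\dots,\theta_M)$, the integrand is log-concave, MTP$_2$ and invariant under common shifts. Integration preserves these properties, which gives (2). Evenness gives the mean.

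Quadratic potentials give random effects models and conditional autoregressions. Absolute values give total variation priors. Infinite walls give the constraints $|\theta_i-\theta_j|\le c_{ij}$. Different types may be mixed in one model.

2.2. *Comparison with the Bayes risk.* Normal priors are the simplest case.

PROPOSITION 2.1. *In the normal case with a normal relevance prior, the Bayes estimator of each $\theta_i$ is a WLE of the form* (1).

Other priors have nonlinear Bayes rules. The following theorem bounds what the nonlinearity can achieve. For a probability vector $\boldsymbol\lambda=(\lambda_0,\dots,\lambda_m)$, write

$$R_i(\boldsymbol\lambda)=E\Big\{\sum_{j=0}^m\lambda_j\overline X_j-\phi(\theta_i)\Big\}^2.$$

THEOREM 2.1. *For every relevance prior and all sample sizes $n_1,\dots,n_m$, there are nonrandom weight vectors $\boldsymbol\lambda_1,\dots,\boldsymbol\lambda_m$ for which*

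$$R(\tilde{\boldsymbol\theta})\le\frac1{mv_-^2}\sum_{i=1}^mn_iR_i(\boldsymbol\lambda_i)\le C\kappa^2L\,R_B.\tag{4}$$

We remark that minimax theory points the other way. Over total variation balls, linear smoothers lose a power of the sample size [Donoho and Johnstone (1998); Sadhanala, Wang and Tibshirani (2016)]. By Theorem 2.1, no such loss occurs under a total variation prior, on any graph.

The weights come from the next lemma.

LEMMA 2.1. *Let $\boldsymbol\vartheta$ have a log-concave MTP$_2$ density on $\mathbb R^m$ with covariance matrix $\Sigma$. Let $Y=\boldsymbol\vartheta+Z$, where $Z\sim N(0,I)$ is independent of $\boldsymbol\vartheta$. Put*

$$\Gamma(y)=\operatorname{Cov}(\boldsymbol\vartheta\mid Y=y),\qquad Q=E\operatorname{tr}\Gamma(Y).$$

*Then there is a random vector $V$ such that $W=E\,\Gamma(V)$ satisfies*

$$\operatorname{tr}W\le16Q,\qquad\operatorname{tr}\{(I-W)\Sigma\}\le CLQ.$$

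The matrix $\Gamma(y)$ is the derivative of the Bayes rule at $y$. The first bound controls the variance of the WLE, and the second controls its bias. We do not take $V$ to be the data. It is a noisy random average of about $\log m$ independent draws from the prior. Convexity shows that $I-\Gamma(V)$ is small on each of these draws, and the signs of its entries make $\log m$ draws enough to represent $\Sigma$.

*Remark* 2.1. In the normal case, the reference population is not needed for intrinsic priors, that is, for (3) with no term involving $\theta_0$ and a proper law for the contrasts. Make such a prior proper by giving $\theta_1$ the law $N(\theta_0,\sigma^2)$, and let $\sigma\to\infty$. The law of the contrasts is unchanged, and (A.4) forces $\lambda_{i0}\to0$. Any limit point of the weights satisfies (4), with $R_B$ the upper limit of the Bayes risks.

*Remark* 2.2. Total positivity alone is not enough for (4). Take the normal case with $n_i=1$, and arrange $m=q^2$ populations in a square. With probability $1/2$, let $\boldsymbol\theta$ be constant on rows, with independent uniform values in $[-1,0]$. Otherwise let it be constant on columns, with independent uniform values in $[0,1]$. This law is a limit of discrete MTP$_2$ laws. The sign of the grand mean identifies the case with probability $1-O(1/q)$, so $R_B=O(1/q)$.

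Suppose a population puts weight $\alpha$ on its row, $\beta$ on its column and $\gamma$ on itself. Then $\alpha+\beta\le1+\gamma$, and its risk is at least $\gamma^2+\{(1-\alpha)^2+(1-\beta)^2\}/24\ge1/49$.

2.3. *Two-point parameter spaces.* Total positivity alone does give a bound when each population is in one of two states. Let $\Theta=\{\theta_-,\theta_+\}$ and $\delta=\theta_+-\theta_->0$, and assume the bounds on $b''$ on $[\theta_--\delta,\theta_++\delta]$. Let $n_i=n$ and $\tau=nv_+\delta^2$. We allow one reference population in each state. The WLE is now a weighted likelihood ratio test.

Let $\mathcal I$ be the mutual information between $\boldsymbol\theta$ and the data. Let $e_k$ be the expected number of populations misclassified by the Bayes rule from $k$ observations per population.

THEOREM 2.2. *For every MTP$_2$ prior on $\{\theta_-,\theta_+\}^m$, there are nonrandom weights for which*

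$$\sum_{i=1}^mP(\tilde\theta_i\ne\theta_i)\le C\kappa^2\Big(L^4\,\frac{\mathcal I}\tau+1\Big)\le C\kappa^2\Big(\frac{L^4}n\sum_{k=0}^{n-1}e_k+1\Big).$$

For example, if $e_k\le A(k+1)^{-\gamma}$ with $\gamma<1$, the WLE makes $O(L^4An^{-\gamma}+1)$ errors. The theorem covers all ferromagnetic Ising priors, with any graph, temperature, external field and hidden sites. Each population uses either a reference state or equal weights on a set of neighbors. The following lemma shows that suitable neighbors exist.

LEMMA 2.2. *In the setting of Theorem 2.2, put $p_i=P(\theta_i=\theta_+)$, $\operatorname{dist}(i,j)=P(\theta_i\ne\theta_j)$ and $K=\lceil16\kappa L/\tau\rceil$. Let $\varepsilon_i$ be the minimum of $p_i$, $1-p_i$ and, if $K\le m$, the $K$th smallest of $\operatorname{dist}(i,1),\dots,\operatorname{dist}(i,m)$. Then for $0<\varepsilon\le1/2$,*

$$\varepsilon\,\#\{i:\varepsilon_i\ge\varepsilon\}\le C\kappa L^{5/2}\Big(\frac{\mathcal I}\tau+\frac1m\Big).$$

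**3. Choosing the weights by cross-validation.** We return to an interval $\Theta$. The weights in Theorem 2.1 depend on the prior, which is usually unknown. Suppose that $n_i=n\ge2$ and that $d$ other replicates of the experiment are available, such as other years or age groups. Each has its own parameter vector, drawn independently from the same prior.

Let $X^s_{ik}$ denote the data of replicate $s$, and let $\overline X_j^{s(-k)}$ be the $j$th sample mean without observation $k$, with $\overline X_0^{s(-k)}=\phi(\theta_0)$. We average the delete-one-column criterion of Wang and Zidek (2005) over the replicates:

$$D_i(\boldsymbol\lambda)=\frac1{dn}\sum_{s=1}^d\sum_{k=1}^n\Big(X^s_{ik}-\sum_{j=0}^m\lambda_j\overline X_j^{s(-k)}\Big)^2.\tag{5}$$

Let $\hat{\boldsymbol\lambda}_i$ minimize (5) over probability vectors. This is a convex quadratic program, with no graph or tuning parameter. Let $\tilde{\boldsymbol\theta}^{(cv)}$ be the WLE with these weights.

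THEOREM 3.1. *Suppose that $d\ge L$ and that $E\exp\{|X_{i1}-\phi(\theta_0)|/B\}\le2$ for all $i$. Put $\Delta_d=B^2\sqrt{L/d}\,\log(ed/L)$. Then for any prior and every $i$,*

$$ER_i(\hat{\boldsymbol\lambda}_i)\le\frac n{n-1}\min_{\boldsymbol\lambda}R_i(\boldsymbol\lambda)+C\Delta_d.\tag{6}$$

*Consequently, for every relevance prior,*

$$R(\tilde{\boldsymbol\theta}^{(cv)})\le C\kappa^2L\,R_B+Cn\Delta_d/v_-^2.\tag{7}$$

Inequality (6) is a convex aggregation bound of a familiar kind [Juditsky and Nemirovski (2000)]. Theorem 2.1 turns it into a comparison with all estimators, including those that know the prior.

COROLLARY 3.1. *In the normal case, subtract $\sum_{j\ge1}\lambda_j^2/\{n(n-1)\}$ from* (5) *before minimizing. Under the conditions of Theorem 3.1, every normal relevance prior and every $i$ satisfy*

$$E(\tilde\theta_i^{(cv)}-\theta_i)^2\le E\operatorname{Var}(\theta_i\mid\mathbf X)+C\Delta_d.$$

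The number of replicates cannot be reduced in order.

PROPOSITION 3.1. *Consider the normal case with $m$ larger than an absolute constant. For every estimator that uses the current data and the $d$ other replicates, there is a normal relevance prior with variances at most $1$ for which $R-R_B\ge c\min(1,L/d)$.*

Thus, for fixed $n$ and $m\to\infty$, the Bayes risk is uniformly attainable over these normal priors exactly when $d/\log m\to\infty$. The cross-validated WLE of Corollary 3.1 then attains it.

**4. Application to disease mapping.** Let $Y_i$ be a Poisson count with mean $n_ie^{\theta_i}$, where $n_i$ is the expected count in area $i$ under standard rates. The log relative risk $\theta_i$ lies in $\Theta=[-a,a]$, so $\theta_0=0$ and $\kappa=e^{2a}$. The proof of Theorem 2.1 does not require the $n_i$ to be integers, so they may be arbitrarily small. The WLE of the relative risk is

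$$\lambda_{i0}+\sum_{j=1}^m\lambda_{ij}\frac{Y_j}{n_j},$$

truncated to $[e^{-a},e^a]$.

The usual hierarchical model writes $\theta_i$ as a spatial effect with a pairwise-difference prior, plus independent normal heterogeneity [Besag, York and Mollié (1991); Ghosh, Natarajan, Waller and Kim (1999)]. Fix its hyperparameters, absorb the covariate effects into $n_i$, and restrict it to $\Theta^m$. It then has the form (3), with the spatial effects as latent parameters. This holds for squared differences and for absolute differences.

By Theorem 2.1, a weighted average of the standardized ratios is therefore within a factor $Ce^{4a}L$ of a Bayesian who knows the true neighborhood graph, potentials and hyperparameters. With equal expected counts, take years as replicates and weeks as observations. Theorem 3.1 then shows that cross-validation gives the same guarantee, up to its remainder, without the map.

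**5. Discussion and future work.** We have not determined whether the logarithm in Theorem 2.1 is necessary. The factor is $1$ in the setting of Proposition 2.1, and we know of no relevance priors for which it must grow with $m$. No attempt was made to reduce the constant $C$ or the power of $L$ in Theorem 2.2.

Outside the normal setting, our comparisons with the Bayes rule concern the total risk over all populations. They do not give a multiplicative bound for each population.

Remark 2.2 suggests that general MTP$_2$ priors call for weights that depend on the parameter value being tested. Theorem 2.2 treats the case of a single such value. Unequal prior means and dependence between replicates also remain to be studied.

## APPENDIX

We use the following known facts.

(F1) Products and marginals of MTP$_2$ functions are MTP$_2$, and an MTP$_2$ law has nonnegative covariances. If two densities satisfy $f_1(x)f_2(y)\le f_1(x\wedge y)f_2(x\vee y)$, then $f_2$ is stochastically larger than $f_1$ [Karlin and Rinott (1980)].

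(F2) Marginals of log-concave functions are log-concave. A density proportional to $e^{-|x|^2/2}$ times a log-concave function has covariance at most $I$ [Brascamp and Lieb (1976)]. A univariate log-concave density with variance $1$ is bounded by $1$ [Lovász and Vempala (2007)].

(F3) Let $f$ be a submodular function on the subsets of a finite set $A$. The function $y\mapsto\int_0^1f(\{i:y_i>u\})\,du-f(\emptyset)$ on $[0,1]^A$ extends to a convex, positively homogeneous, submodular function $\hat f$ on $\mathbb R^A$ with $\hat f(y+\alpha\mathbf 1)=\hat f(y)+\alpha\hat f(\mathbf 1)$. At every point it has a subgradient whose coordinates are differences of two values of $f$ [Lovász (1983); Murota (2003)].

PROOF OF LEMMA 2.1. We may assume $E\boldsymbol\vartheta=0$. Put

$$\Phi(y)=\log E\exp\{\langle y,\boldsymbol\vartheta\rangle-|\boldsymbol\vartheta|^2/2\},\qquad\psi(y)=|y|^2/2-\Phi(y).$$

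Then $a=\nabla\Phi$ is the posterior mean and $\nabla^2\Phi=\Gamma$. By (F1) and (F2), for every $y$,

$$\Gamma_{ij}(y)\ge0,\qquad0\preceq\Gamma(y)\preceq I.\tag{A.1}$$

So $\Phi$ and $\psi$ are convex with bounded Hessians, which justifies the differentiations below.

*Step* 1. Let $r$ be the smallest even integer with $r\ge32L$. Let $\boldsymbol\vartheta^1,\dots,\boldsymbol\vartheta^r$ be independent copies of $\boldsymbol\vartheta$, independent of $Z$. For $w_l\ge0$ with $\sum_lw_l\le1$, and for $0\le s\le1$, define

$$V(w,s)=\sum_lw_l\boldsymbol\vartheta^l+sZ,$$

$$G(w,s)=E\psi(V(w,s))-\frac{ms^2}2=\frac12E\Big|\sum_lw_l\boldsymbol\vartheta^l\Big|^2-E\Phi(V(w,s)).$$

The first expression shows that $G$ is convex in $w$. The second shows that it is concave in $s$. Gaussian integration by parts gives $\partial G/\partial s=-sE\operatorname{tr}\Gamma(V(w,s))\le0$.

Let $w^*=(1,0,\dots,0)$. At $(w^*,1)$ we have $\partial G/\partial s=-Q$ and

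$$\partial G/\partial w_1=E\langle Y-a(Y),\boldsymbol\vartheta\rangle=E|\boldsymbol\vartheta|^2-E|a(Y)|^2=Q.$$

Using monotonicity in $s$, then Jensen's inequality, then the tangent line at $(w^*,1)$, we obtain

$$G(w,s)\le G(w,0)\le G(w^*,0)\le G(w^*,1)+Q,$$

$$G(w,s)\ge G(w,1)\ge G(0,1)\ge G(w^*,1)-Q.$$

Thus any two values of $G$ differ by at most $2Q$.

*Step* 2. Let $w$ be uniform on $[0,1/(2r)]^r$ and independent of everything else, and put $V_0=V(w,1/2)$. By concavity, $-\partial G/\partial s\le2\{G(w,1/2)-G(w,1)\}\le4Q$ at $s=1/2$. Hence

$$E\operatorname{tr}\Gamma(V_0)\le8Q.\tag{A.2}$$

Next fix $l$ and the other coordinates of $w$. At $w_l=0$ we have $\partial G/\partial w_l=0$, because $\boldsymbol\vartheta^l$ is then independent of $V(w,1/2)$. At $w_l=1/(2r)$ we can increase $w_l$ by $1/2$ within the domain, so convexity gives $\partial G/\partial w_l\le4Q$. The average of $\partial^2G/\partial w_l^2$ over $[0,1/(2r)]$ is therefore at most $8rQ$.

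Since $\nabla^2\psi=I-\Gamma$, averaging over $l$ and the other coordinates gives

$$E\operatorname{tr}[\{I-\Gamma(V_0)\}\hat\Sigma]\le8rQ,\qquad\hat\Sigma=\frac1r\sum_l\boldsymbol\vartheta^l(\boldsymbol\vartheta^l)^t.\tag{A.3}$$

*Step* 3. Let $c_0=16^{-4}/128$. Let $\mathcal E$ be the event that every $2\times2$ principal submatrix of $\hat\Sigma-c_0\Sigma$ is positive semidefinite. We show that $P(\mathcal E)\ge1/2$.

Fix two coordinates and transform them linearly into a log-concave vector $\xi\in\mathbb R^2$ with covariance $I$. Let $\xi'$ be an independent copy. By (F2) and Markov's inequality, the following hold together with probability at least $1-\frac18-\frac18-\frac14=\frac12$:

- $|\xi|\ge1/16$;
- $\xi'$ is at distance at least $1/16$ from the line spanned by $\xi$;
- $|\xi|^2+|\xi'|^2\le16$.

In that case the smallest eigenvalue of $\xi\xi^t+\xi'\xi'^t$ is at least its determinant divided by its trace, hence at least $16^{-5}$. Split the $r$ copies into pairs. By Hoeffding's inequality, at least $r/8$ pairs have these properties, except with probability $e^{-r/16}\le(2m)^{-2}$. A union bound over the two coordinates proves the claim.

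*Step* 4. On $\mathcal E$, put $U=\hat\Sigma-c_0\Sigma$ and $\beta_i=\sqrt{U_{ii}}$, so that $U_{ij}\le\beta_i\beta_j$. By (A.1), $J=I-\Gamma(V_0)$ is positive semidefinite with nonpositive off-diagonal entries. Hence $\operatorname{tr}(JU)\ge\beta^tJ\beta\ge0$, that is,

$$\operatorname{tr}(J\Sigma)\le c_0^{-1}\operatorname{tr}(J\hat\Sigma)\qquad\text{on }\mathcal E.$$

Let $V$ have the law of $V_0$ given $\mathcal E$. The integrands in (A.2) and (A.3) are nonnegative, so conditioning at most doubles their expectations. Thus $\operatorname{tr}W\le16Q$ and $\operatorname{tr}\{(I-W)\Sigma\}\le16rQ/c_0$. □

PROOF OF THEOREM 2.1. Let $t=4v_+$ and $\nu_i=\sqrt{n_i}$. We apply Lemma 2.1 to $\vartheta_i=\sqrt t\,\nu_i(\theta_i-\theta_0)$. The auxiliary observation $Y$ is taken independent of the data $\mathbf X$ given $\boldsymbol\theta$.

*The weights.* Shift the prior of $\boldsymbol\vartheta$ by $\alpha\nu$, with $\alpha\ge0$. The posterior mean at $y$ becomes $\alpha\nu+a(y-\alpha\nu)$. By (2) and (F1), this is at least $a(y)$ in every coordinate. Letting $\alpha\downarrow0$ gives $\Gamma(y)\nu\le\nu$. Therefore

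$$\lambda_{ij}=W_{ij}\nu_j/\nu_i\quad(j\ge1),\qquad\lambda_{i0}=1-\sum_{j\ge1}\lambda_{ij}$$

are nonnegative and sum to one. Since $n_i\lambda_{ij}$ is symmetric in $i,j\ge1$, expanding the quadratic form gives

$$t\sum_in_i\Big\{\lambda_{i0}E(\theta_i-\theta_0)^2+\frac12\sum_{j\ge1}\lambda_{ij}E(\theta_i-\theta_j)^2\Big\}=\operatorname{tr}\{(I-W)\Sigma\}\le CLQ.\tag{A.4}$$

Also, since $0\preceq W\preceq I$,

$$\sum_{i,j\ge1}n_i\lambda_{ij}^2/n_j=\operatorname{tr}W^2\le\operatorname{tr}W\le16Q.$$

*Their risk.* By the bias–variance decomposition and Jensen's inequality,

$$R_i(\boldsymbol\lambda_i)\le v_+^2\sum_{j\ge0}\lambda_{ij}E(\theta_i-\theta_j)^2+v_+\sum_{j\ge1}\lambda_{ij}^2/n_j.$$

It follows that

$$\sum_in_iR_i(\boldsymbol\lambda_i)\le Cv_+LQ.\tag{A.5}$$

Moreover, $\phi(\tilde\theta_i)$ is the point of $\phi(\Theta)$ nearest to $\sum_j\lambda_{ij}\overline X_j$. Thus $E(\tilde\theta_i-\theta_i)^2\le R_i(\boldsymbol\lambda_i)/v_-^2$, which is the first inequality in (4).

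*The Bayes risk.* By (F2), every exponential tilt of the law of $\boldsymbol\vartheta$ given $Y$ has covariance at most $I$. So that law has centered log moment generating function at most $|\cdot|^2/2$. The variational formula for the Kullback–Leibler divergence then gives

$$E|E(\boldsymbol\vartheta\mid Y,\mathbf X)-E(\boldsymbol\vartheta\mid Y)|^2\le2\,\mathrm I(\boldsymbol\theta;\mathbf X\mid Y),$$

where $\mathrm I$ denotes mutual information.

Let $\boldsymbol\theta'$ be a conditionally independent copy of $\boldsymbol\theta$ given $Y$. By convexity of the divergence,

$$\mathrm I(\boldsymbol\theta;\mathbf X\mid Y)\le E\,\mathrm{KL}(P_{\boldsymbol\theta}\|P_{\boldsymbol\theta'})\le\frac{v_+}2\sum_in_iE(\theta_i-\theta_i')^2=\frac{v_+Q}t=\frac Q4.$$

Hence the Bayes risk for $\boldsymbol\vartheta$ given both $Y$ and $\mathbf X$ is at least $Q/2$. Discarding $Y$ cannot reduce it, so $tmR_B\ge Q/2$. Substituting $Q\le8v_+mR_B$ into (A.5) completes the proof. □

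PROOF OF PROPOSITION 2.1. Take $\vartheta_i=\nu_i(\theta_i-\theta_0)$ and $Y_i=\nu_i(\overline X_i-\theta_0)$. Then $\Gamma$ is constant and $a(y)=\Gamma y$. As above, $\Gamma_{ij}\ge0$ and $\Gamma\nu\le\nu$. So the posterior mean is (1) with $\lambda_{ij}=\Gamma_{ij}\nu_j/\nu_i$ for $j\ge1$. □

PROOF OF LEMMA 2.2. The idea is to perturb the prior by independent signs on well-separated groups. Submodularity shows that the perturbation costs little, while each sign carries a definite amount of information.

*Step* 1. We use ball growing [Awerbuch (1985)]. Put $\rho=\varepsilon/(2+\log_2m)$ and start with the set $\{i:\varepsilon_i\ge\varepsilon\}$. Pick a remaining point. Let $h\ge0$ be the first integer for which its closed ball of radius $(h+1)\rho$ contains at most twice as many remaining points as its closed ball of radius $h\rho$. Make the smaller ball a group, remove the larger ball, and repeat.

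Since $h\le\log_2m$, we have $h\rho<\varepsilon$. So each group has at most $K-1$ members. Different groups are more than $\rho$ apart, and their union $A$ contains at least half of the starting set. Also $\varepsilon\le p_i\le1-\varepsilon$ on $A$. From now on all vectors are indexed by $A$, and subsets are identified with their indicators.

*Step* 2. Let $S=\{i\in A:\theta_i=\theta_+\}$. Let $P_x$ be the law of $(n\overline X_i)_{i\in A}$ given $S=x$, and let $P$ be its marginal law. Put $f(x)=\mathrm{KL}(P_x\|P)$. Then $0\le f\le\tau m/2$ and $Ef(S)\le\mathcal I$.

The function $f$ is submodular. Indeed, the mixed derivatives of the log density of $P$ are posterior covariances, so this log density is supermodular by (F1). The coordinates under $P_x$ are independent and stochastically increasing in $x_i$, so its expectation under $P_x$ is supermodular in $x$. The expected log density of $P_x$ itself is additive in $x$.

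Let $z$ be the subgradient of $\hat f$ at $p=ES$ given by (F3), and put $g=\hat f-\langle z,\cdot\rangle$. Then $g$ is nonnegative, convex, positively homogeneous, submodular and invariant under common shifts, and $g(p)=0$. It is $\tau m$-Lipschitz in each coordinate. With $f_0=\int_0^1f(\{p>u\})\,du$, every random $y\in[0,1]^A$ with mean $p$ satisfies

$$E\int_0^1f(\{y>u\})\,du=Eg(y)+f_0.\tag{A.6}$$

In particular, $Eg(S)+f_0\le\mathcal I$.

*Step* 3. Put $r=\lceil80L/\rho\rceil$ and $\eta^2=\rho/(32r)$. Let $S^1,\dots,S^r$ be copies of $S$, and let $U_1,\dots,U_r$ be uniform on $[0,1]$. Let $\xi$ be constant on each group, with standard normal values. All these variables are independent. Define

$$w_l=\frac{1+U_l}{2r},\qquad y=p+\sum_lw_lS^l,\qquad V=y+\eta\xi.$$

We claim that

$$Eg(V)\le Eg(S)+\tau/m.\tag{A.7}$$

The proof combines the averaging used for Lemma 2.1 with a comparison in the manner of Slepian (1962). Let $g_\sigma$ be the convolution of $g$ with $N(0,\sigma^2I)$, and let $H=\nabla^2g_\sigma(V)$. This matrix has nonpositive off-diagonal entries and zero row sums, so

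$$x^tHx=\sum_{i<j}|H_{ij}|(x_i-x_j)^2.$$

Since $g$ is subadditive and homogeneous, $\langle\nabla g_\sigma(V),x\rangle\le g(x)$ for all $x$. Thus $\langle\nabla g_\sigma(V),p\rangle\le0$, and

$$T_l=g(S^l)-\langle\nabla g_\sigma(V),S^l\rangle\ge0.$$

By convexity, $g(V)\le g_\sigma(V)\le g_\sigma(0)+\langle\nabla g_\sigma(V),V\rangle$. Using $w_l\ge1/(2r)$ and $\sum_lw_l\le1$, we get

$$Eg(V)\le g_\sigma(0)+Eg(S)-\frac1{2r}\sum_lET_l+E\langle\nabla g_\sigma(V),\eta\xi\rangle.\tag{A.8}$$

Now $\partial T_l/\partial U_l=-(S^l)^tHS^l/(2r)$. Integrating by parts in $U_l$ and using $T_l\ge0$ gives

$$E\,U_l(S^l)^tHS^l\le2r\,ET_l.$$

Let $\mathcal E$ be the event that $\sum_lU_l(S_i^l-S_j^l)^2\ge r\rho/4$ for all $i,j$ in different groups. It is independent of $\xi$, and Chernoff's bound gives $P(\mathcal E^c)\le m^2e^{-r\rho/16}\le m^{-3}$. Write $\sum'$ for a sum over $i<j$ in different groups. By Gaussian integration by parts, the contribution of $\mathcal E$ to the last term of (A.8) is

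$$2\eta^2E\Big[1_{\mathcal E}{\sum}'|H_{ij}|\Big]\le\frac{8\eta^2}{r\rho}\sum_lE\,U_l(S^l)^tHS^l\le\frac1{2r}\sum_lET_l.$$

The contribution of $\mathcal E^c$ is at most $\tau m^2P(\mathcal E^c)\le\tau/m$. Letting $\sigma\to0$ proves (A.7).

*Step* 4. Let $\zeta=\operatorname{sign}(\xi)$ and $w_+=1+\sum_lw_l\in[3/2,2]$, and put $y'=(y+\eta\zeta/2)/w_+$. The coordinates of $y/w_+$ lie in $[\varepsilon/2,1-\varepsilon/2]$, and $\eta\le\varepsilon$. Hence $y'\in[0,1]^A$, and $Ey'=p$.

Since $E(\xi\mid\zeta)=\sqrt{2/\pi}\,\zeta$ and $\sqrt{2/\pi}>1/2$, Jensen's inequality and homogeneity give $Eg(y')\le Eg(V)$. By (A.6) and (A.7),

$$E\int_0^1f(\{y'>u\})\,du\le\mathcal I+\tau/m.\tag{A.9}$$

Fix $y$, $w_+$ and $u$. The average of $f(\{y'>u\})$ over $\zeta$ is at least the mutual information between $\zeta$ and a draw from $P_{\{y'>u\}}$. This information is a sum over the groups.

Suppose that the states of $N$ members of a group depend on its sign. The two possible laws for that group have Hellinger affinity at most $e^{-x}$, where $x=\tau N/(8\kappa)\le2L$. Since the Kullback–Leibler divergence dominates the squared Hellinger distance, the group contributes at least

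$$\frac{1-e^{-x}}2\ge\frac{\tau N}{16\kappa(1+2L)}.$$

Each $i\in A$ is counted for an interval of values of $u$ of length $\eta/w_+\ge\eta/2$. So (A.9) gives

$$\frac{\tau\eta|A|}{32\kappa(1+2L)}\le\mathcal I+\frac\tau m.$$

Finally, $\eta\ge c\rho L^{-1/2}\ge c\,\varepsilon L^{-3/2}$. This completes the proof. □

PROOF OF THEOREM 2.2. If $\varepsilon_i$ equals $p_i$ or $1-p_i$, put all the weight on the more probable reference state. The error probability is then $\varepsilon_i$. Otherwise put equal weights on the $K$ populations nearest to $i$. By Markov's inequality, the fraction of these that disagree with $i$ exceeds $1/(8\kappa)$ with probability at most $8\kappa\varepsilon_i$.

Suppose that it does not, and that $\theta_i=\theta_-$; the other case is symmetric. Let $\ell_j$ be the log likelihood ratio of sample $j$ for $\theta_+$ against $\theta_-$. Then

$$\log E(e^{\ell_j/2}\mid\boldsymbol\theta)=n\big[b(\theta_j+\delta/2)-b(\theta_j)-\{b(\theta_+)-b(\theta_-)\}/2\big].$$

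This is at most $-\tau/(8\kappa)$ if $\theta_j=\theta_-$, and at most $3\tau/8$ if $\theta_j=\theta_+$. So the conditional error probability is at most $\exp\{-K\tau/(16\kappa)\}\le1/(2m)$.

The expected number of errors is therefore at most $8\kappa\sum_i\varepsilon_i+1/2$. By Lemma 2.2,

$$\sum_i\varepsilon_i\le1+\int_{1/m}^{1/2}\#\{i:\varepsilon_i\ge\varepsilon\}\,d\varepsilon\le1+C\kappa L^{7/2}\Big(\frac{\mathcal I}\tau+\frac1m\Big).$$

This proves the first inequality.

For the second, reveal the data one column at a time. Let $q_i$ be the posterior probability of $\theta_i=\theta_+$ after $k$ columns. Comparing two posterior draws, as in the proof of Theorem 2.1, shows that the next column carries information at most $v_+\delta^2\sum_iEq_i(1-q_i)\le\tau e_k/n$. Summing over $k$ bounds $\mathcal I$. □

PROOF OF THEOREM 3.1 AND COROLLARY 3.1. Put $M(\boldsymbol\lambda)=ED_i(\boldsymbol\lambda)$. By conditional independence,

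$$M(\boldsymbol\lambda)=Eb''(\theta_i)+R_i(\boldsymbol\lambda)+\frac1{n(n-1)}\sum_{j\ge1}\lambda_j^2Eb''(\theta_j).\tag{A.10}$$

The last term lies between $0$ and $R_i(\boldsymbol\lambda)/(n-1)$. Also

$$EM(\hat{\boldsymbol\lambda}_i)\le\min M+E\sup(M-D_i).$$

Since $D_i$ is an average over $k$ of identically distributed criteria, it suffices to bound the last term for $k=1$.

The residual in replicate $s$ is $\sum_j\lambda_j\xi_j^s$, where $\xi^s_j=X_{i1}^s-\overline X_j^{s(-1)}$. Each $\xi_j^s$, and each convex combination of them, has subexponential norm at most $2B$. Replace $x^2$ by $\min(x^2,T^2)$, with $T=4B\log(ed/L)$. This can only lower the criterion, and it lowers $M$ by at most $CB^2e^{-T/(4B)}\le CB^2L/d$.

The truncated function is $2T$-Lipschitz. By symmetrization and contraction [Ledoux and Talagrand (1991)], the expected supremum of its deviation is at most

$$CT\,E\max_j\Big|\frac1d\sum_s\zeta_s\xi_j^s\Big|\le CTB\sqrt{L/d}.$$

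Here the $\zeta_s$ are independent random signs, and the last step is Bernstein's inequality. This proves (6).

The weights are independent of the current data and parameters, so (7) follows from (6) and Theorem 2.1. In the normal case the correction cancels the last term of (A.10) and leaves $M-D_i$ unchanged. Proposition 2.1 then gives the corollary. □

PROOF OF PROPOSITION 3.1. The minimax regret does not increase with $d$, so we may assume $d\ge20L$. Take $\theta_0=0$ and $m$ even; an odd population may be left independent of the others. Put $\rho^2=(\log m)/\{2(d+1)\}$, so that $\rho\le1/2$.

For the permutation matrix $P$ of a perfect matching, let $\sqrt n\,\boldsymbol\theta\sim N(0,I+\rho P)$. This prior has the form (3). With $Y=\sqrt n\,(\overline X_1,\dots,\overline X_m)$, the Bayes estimator of $\sqrt n\,\boldsymbol\theta$ is

$$Y-\frac{2Y-\rho PY}{4-\rho^2}.$$

Suppose that some estimator has $R-R_B\le\rho^2/1000$ for every $P$. Rearranging gives an estimator $\hat Y$ of $PY$ with $E|\hat Y-PY|^2\le0.016m$.

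Apply it to each of the $d+1$ replicates in turn, and form $m\times(d+1)$ matrices $\mathbf Y$ and $\hat{\mathbf Y}$. The entries of the difference of two rows of $\mathbf Y$ are independent normal variables with variance at least $3$. So all rows are at squared distance more than $d+1$ from one another, except with probability $m^2e^{-(d+1)/5}\le1/4$.

Guess the partner of $i$ by the row of $\mathbf Y$ nearest to row $i$ of $\hat{\mathbf Y}$. On that event, a wrong guess requires a squared error of at least $(d+1)/4$ in row $i$. The expected number of such rows is at most $0.064m$. Hence at least $m/2$ guesses are right with probability at least $1/2$.

Now let $P$ be uniformly random. A fixed list of guesses has $m/2$ right with probability at most $2^m(3/m)^{m/4}$. For large $m$, Fano's inequality therefore requires the data to carry information at least $(m\log m)/10$ about $P$. But that information is at most

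$$(d+1)\,\mathrm{KL}\{N(0,2I+\rho P)\,\|\,N(0,2I)\}\le\frac{(d+1)m\rho^2}8=\frac{m\log m}{16}.$$

This contradiction completes the proof. □

## REFERENCES

Awerbuch, B. (1985). Complexity of network synchronization. *J. ACM* **32** 804–823.

Besag, J., York, J. and Mollié, A. (1991). Bayesian image restoration, with two applications in spatial statistics. *Ann. Inst. Statist. Math.* **43** 1–59.

Blanchard, G., Fermanian, J.-B. and Marienwald, H. (2024). Estimation of multiple mean vectors in high dimension. arXiv:2403.15038.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22** 366–389.

Chakraborty, A. and Maity, S. (2026). The statistical cost of adaptation in multi-source transfer learning. arXiv:2605.09471.

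Donoho, D. L. and Johnstone, I. M. (1998). Minimax estimation via wavelet shrinkage. *Ann. Statist.* **26** 879–921.

Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. *Ann. Statist.* **18** 1416–1437.

Ghosh, M., Natarajan, K., Waller, L. A. and Kim, D. (1999). Hierarchical Bayes GLMs for the analysis of spatial data: An application to disease mapping. *J. Statist. Plann. Inference* **75** 305–318.

Han, Q. and Zhang, C.-H. (2026). Empirical Bayes for correlated Gaussian sequence model. arXiv:2607.03596.

Hu, F. and Zidek, J. V. (2002). The weighted likelihood. *Canad. J. Statist.* **30** 347–371.

Juditsky, A. and Nemirovski, A. (2000). Functional aggregation for nonparametric regression. *Ann. Statist.* **28** 681–712.

Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. *J. Multivariate Anal.* **10** 467–498.

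Klartag, B. and Lehec, J. (2025). Affirmative resolution of Bourgain's slicing problem using Guan's bound. *Geom. Funct. Anal.* **35**.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

Lovász, L. (1983). Submodular functions and convexity. In *Mathematical Programming: The State of the Art* 235–257. Springer, Berlin.

Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

Murota, K. (2003). *Discrete Convex Analysis.* SIAM, Philadelphia.

Robeva, E., Sturmfels, B., Tran, N. and Uhler, C. (2021). Maximum likelihood estimation for totally positive log-concave densities. *Scand. J. Statist.* **48** 817–844.

Sadhanala, V., Wang, Y.-X. and Tibshirani, R. J. (2016). Total variation classes beyond 1d: Minimax rates, and the limitations of linear smoothers. In *Advances in Neural Information Processing Systems* **29**.

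Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. *Bell System Tech. J.* **41** 463–501.

Soloff, J. A., Guntuboyina, A. and Jordan, M. I. (2020). Covariance estimation with nonnegative partial correlations. arXiv:2007.15252.

Stone, M. (1974). Cross-validatory choice and assessment of statistical predictions. *J. Roy. Statist. Soc. Ser. B* **36** 111–147.

Wang, X. and Zidek, J. V. (2005). Selecting likelihood weights by cross-validation. *Ann. Statist.* **33** 463–500.
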